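\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\iO}{\int_\Omega}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\Hd}{\mathcal{H}^{N-1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\wk}{\xrightharpoonup{*}}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Allen--Cahn with moving wells and weighted Brakke flow]{Unconditional convergence of the Allen--Cahn equation\\ with moving wells to a weighted Brakke flow}
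\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the sharp interface limit of the Allen--Cahn equation for a general space dependent double-well potential with moving wells. Ganedi, Marveggio and Stinson obtained weighted mean curvature flow in this limit by assuming that the energies converge. We remove that assumption. In every dimension and on every bounded $C^2$-domain, uniformly bounded solutions with bounded initial energy subconverge, past all singularities and up to the boundary, to a weighted Brakke flow with integer multiplicities. The phase boundary obeys the weighted mean curvature law almost everywhere. The potential need only be of class $C^2$ with nondegenerate wells. The proof rests on a convergence theorem for first variations that does not require convergence of the energies, and which also gives a Gibbs--Thomson relation for non-minimizing critical points. Finally, we prove weak-strong uniqueness for the limit flows, allowing contact with the boundary. For well-prepared data, energy convergence therefore holds for as long as a classical solution exists.
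\end{abstract}
\maketitle

\section{Introduction}
When a mixture separates in a medium whose temperature or composition varies in space, both the pure states and the cost of an interface between them depend on position. Diffuse interface models describe this through a potential whose wells move. The purpose of this paper is to identify the limiting dynamics of such models using only bounds that the equation itself provides.

On a bounded $C^2$-domain $\Omega\subset\R^N$, $N\ge2$, consider the energy
\begin{equation}\label{eq:energy}
E_\eps[u]:=\iO\Big(\frac1\eps W(x,u)+\frac\eps2|\nabla u|^2\Big)\de x,
\end{equation}
where $W(x,\cdot)\geq 0$ vanishes exactly at two points $a(x)<b(x)$. Its gradient flow is the \emph{heterogeneous Allen--Cahn equation}
\begin{equation}\label{eq:AC}
\partial_tu_\eps=\Delta u_\eps-\frac1{\eps^2}\partial_uW(x,u_\eps)\quad\text{in }\Omega,\qquad \nabla u_\eps\cdot n_\Omega=0\quad\text{on }\partial\Omega .
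\end{equation}
By a theorem of Bouchitt\'e \cite{Bou}, the $\Gamma$-limit of $E_\eps$ at $u_A:=b\chi_A+a(1-\chi_A)$ is
\[
E[u_A]:=\iO\sigma\de|\nabla\chi_A|,\qquad\text{where }\ \sigma(x):=\int_{a(x)}^{b(x)}\sqrt{2W(x,s)}\de s .
\]
The corresponding geometric evolution is \emph{weighted mean curvature flow},
\begin{equation}\label{eq:wMCF}
\sigma V=\sigma H_A-\nabla\sigma\cdot n_A\quad\text{on }\partial A\cap\Omega,
\end{equation}
with orthogonal contact at $\partial\Omega$. Here $n_A$ is the inner normal, $V$ is the velocity in that direction, and $H_A=-\dv n_A$.

Ganedi, Marveggio and Stinson \cite[Theorem 4.3]{GMS} proved that solutions of \eqref{eq:AC} with well-prepared data subconverge to a $BV$ solution of \eqref{eq:wMCF}, provided that
\begin{equation}\label{eq:EC}
\lim_{\eps\to0}\int_0^TE_\eps[u_\eps(\cdot,t)]\de t=\int_0^TE[u_{A(t)}]\de t .
\end{equation}
This hypothesis is a condition on the unknown solutions. It excludes transition layers that pile up on each other or on $\partial\Omega$. They also require the normalized potential $W_{\rm n}(x,v):=W(x,a+\gamma v)$, where $\gamma:=b-a$, to satisfy
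\begin{equation}\label{eq:struct}
|\partial_x\sqrt{W_{\rm n}}|\le C\sqrt{W_{\rm n}},\qquad \partial_x\sqrt{W_{\rm n}}\text{ and }\partial_x^2\sqrt{W_{\rm n}}\text{ are continuous}.
\end{equation}

Our main result, Theorem \ref{thm:flow}, needs neither \eqref{eq:EC}, nor \eqref{eq:struct}, nor well-prepared data. The energy densities converge to measures that, for almost every time, have the form $\sigma\theta\,\Hd\llcorner\Sigma$ with $\Sigma\subset\Ob$ rectifiable and $\theta$ an integer. These measures form a Brakke flow for the weighted area. The phase boundary is the part of $\Sigma\cap\Omega$ where $\theta$ is odd, and it satisfies \eqref{eq:wMCF} almost everywhere, whatever the value of $\theta$. When \eqref{eq:EC} holds and the data are well prepared, we recover the conclusion of \cite{GMS}.

The result follows from a static one, Theorem \ref{thm:static}. It identifies the limit of the first variations of $E_\eps$, as does \cite[Theorem 3.1]{GMS}, but replaces convergence of the energies by bounds on the chemical potential. One consequence is the Gibbs--Thomson relation
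\[
\gamma\lambda_0=\theta\,(-\sigma H_A+\nabla\sigma\cdot n_A)
\]
for limits of mass-constrained critical points (Corollary \ref{cor:GT}). The relations in \cite{LM} and \cite[Corollary 3.2]{GMS} concern minimizers, and the latter assumes that the limit interface is $C^2$.

We also prove that the limit flow coincides with the classical solution for as long as the latter exists (Theorem \ref{thm:ws}). This extends \cite[Theorem 5.2]{GMS} from $BV$ solutions in $\R^N$ to flows with multiplicity that may meet $\partial\Omega$. It shows that \eqref{eq:EC} is true on that time interval for well-prepared data. We use the relative energy method of Fischer, Hensel, Laux and Simon \cite{FHLS}, in the varifold form of Hensel and Laux \cite{HL}; see \cite{HM} for calibrations with boundary contact in the plane. We do not claim that $\theta=1$ after the first singular time. For general data of bounded energy, higher multiplicities occur already for homogeneous potentials \cite{BS}.

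Let us place these results among earlier ones. For $W=W(u)$, convergence to Brakke's flow is due to Ilmanen \cite{Ilm}, and integrality to Tonegawa \cite{Ton}. The Neumann problem was treated by Mizuno and Tonegawa \cite{MT} and by Kagaya \cite{Kag}. Critical points were studied in \cite{HT} and, up to the boundary, in \cite{LPS}. R\"oger and Sch\"atzle \cite{RS} obtained integral limits under an $L^2$-bound on the diffuse curvature for $N\le3$, and Freguglia and Inversi \cite{FI} recently did so in the interior for all $N$. Sato \cite{Sato} showed how such static theorems yield Brakke flows. In the heterogeneous case, the closest unconditional result known to us is that of Qi and Zheng \cite{QZ}, for products $K(x)W(u)$. There the wells are fixed and the transition profile is the same everywhere up to dilation. Recent work on moving wells addresses $\Gamma$-convergence \cite{CDP} and density estimates for minimizers \cite{GL}.

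A general potential cannot be treated as a forcing of a homogeneous one, since freezing $x$ at $x_0$ produces a chemical potential of size $|x-x_0|/\eps$. Moreover, the force $\eps^{-1}\partial_xW$ is of size $\eps^{-1}\sqrt W$, so the energy does not control it. Its limit depends on how the energy is distributed among the values of $u_\eps$. We resolve these two points by an $L^1$-estimate of order $\eps$ for the distance to the wells (Lemma \ref{lem:apriori}) and by computing that distribution (Lemma \ref{lem:levels}). We use no monotonicity formula. Equipartition and the lower density bound come from testing the stress tensor with gradients of convex functions that are built by optimal transport. This is in the spirit of recent projection arguments and thin-set estimates for the Michael--Simon inequality \cite{DP,FT,DGPR}. The positive part of the discrepancy is handled by a version of Chen's blow-up argument \cite{Chen}. For integrality we select good fibers using Allard's strong constancy lemma \cite{All86}, as is done in \cite{FI}.

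\subsection*{Overview}
Section \ref{sec:setting} contains the assumptions and the results that we quote. Section \ref{sec:static} treats first variations and the Gibbs--Thomson relation. The gradient flow is studied in Section \ref{sec:flow}, and uniqueness in Section \ref{sec:ws}. The convex test functions are constructed in Appendix \ref{sec:convex}.

\section{Mathematical setting}\label{sec:setting}

\subsection{Notation}
The parameter $\eps$ runs through a sequence tending to zero and is taken small when needed. Constants $C,c>0$ do not depend on $\eps$. We write $|K|$ for Lebesgue measure and $n_\Omega$ for the outer normal of $\Omega$. A field $\Psi\in C^1(\Ob;\R^N)$ is \emph{tangential} if $\Psi\cdot n_\Omega=0$ on $\partial\Omega$. For a set $A$ of finite perimeter, $\partial^*A$ is its reduced boundary in $\Omega$, so that $\nabla\chi_A=n_A\Hd\llcorner\partial^*A$; see \cite{AFP}. The symbols $\partial_x$ and $\partial_u$ denote the partial derivatives of a function on $\Ob\times\R$.

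\subsection{Setting}\label{subsec:setting}
Throughout, $N\ge2$ and $\Omega\subset\R^N$ is a bounded $C^2$-domain. We assume that $W\in C^2(\Ob\times\R;[0,\infty))$ and that there are continuous functions $a<b$ on $\Ob$ with
\begin{equation}\label{eq:W}
W(x,s)=0\iff s\in\{a(x),b(x)\},\qquad \partial_u^2W>0\ \text{ on }\{W=0\}.
\end{equation}
The implicit function theorem, applied to $\partial_uW=0$, gives $a,b\in C^1(\Ob)$.

Our phase fields take values in a fixed interval $[-M,M]$, which we choose to contain the wells in its interior. Let $d(x,s):=\min\{|s-a(x)|,|s-b(x)|\}$. On $\Ob\times[-M,M]$ we have
\begin{equation}\label{eq:growth}
cd^2\le W\le Cd^2,\qquad|\partial_uW|+|\partial_xW|\le Cd .
\end{equation}
There is also $\tau_0\in(0,\frac14\min\gamma)$ such that, for $\ell\in\{a,b\}$,
\begin{equation}\label{eq:convexwell}
(s-\ell(x))\,\partial_uW(x,s)\ge c|s-\ell(x)|^2\quad\text{if }|s-\ell(x)|\le2\tau_0 .
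\end{equation}
Put
\[
p(x,s):=\nabla a+\frac{s-a}{\gamma}\nabla\gamma,\qquad R:=\partial_xW+p\,\partial_uW,
\]
so that $R(x,a+\gamma v)=\partial_xW_{\rm n}(x,v)$. The function $R$ vanishes on the wells. So does the continuous function $\partial_uR$, as one sees by differentiating $\partial_uW(x,\ell(x))=0$. Hence
\begin{equation}\label{eq:R}
|R|\le\varrho(d)\,d\quad\text{on }\Ob\times[-M,M]
\end{equation}
for a bounded nondecreasing function $\varrho$ with $\varrho(0+)=0$. In particular $R/\sqrt W$ is bounded. Differentiating $\sigma=\gamma\int_0^1\sqrt{2W_{\rm n}}\de v$, we find that $\sigma\in C^1(\Ob;(0,\infty))$ and
\begin{equation}\label{eq:dsigma}
\nabla\sigma=\sigma\nabla\log\gamma+\int_a^b\frac{R}{\sqrt{2W}}\de s .
\end{equation}

\begin{remark}
These assumptions do not imply \eqref{eq:struct}. Suppose $0\in\Omega$, let $0\le\varphi\in C_c^\infty((1,2)^2)$ be nonzero, and set $W=u^2(1-u)^2+\sum_{k\ge3}k^{-1}4^{-k}\varphi(2^kx_1,2^ku)$. Then $W$ is $C^2$ and satisfies \eqref{eq:W}, but $|\partial_xW|/W$ is unbounded near $u=0$.
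\end{remark}

To a function $u_\eps\in H^1(\Omega;[-M,M])$ we associate the energy density, the discrepancy and the stress tensor
\[
e_\eps:=\frac\eps2|\nabla u_\eps|^2+\frac{W(x,u_\eps)}\eps,\qquad q_\eps:=\frac\eps2|\nabla u_\eps|^2-\frac{W(x,u_\eps)}\eps,\qquad S_\eps:=e_\eps\Id-\eps\nabla u_\eps\otimes\nabla u_\eps,
\]
all extended by zero outside $\Omega$. We set $\mu_\eps:=e_\eps\mathcal L^N$, $d_\eps:=d(x,u_\eps)$ and $v_\eps:=(u_\eps-a)/\gamma$.

Fix a smooth $k:\R\to[0,1]$ with $k=0$ on $(-\infty,\frac13]$ and $k=1$ on $[\frac23,\infty)$. Then $\chi_\eps:=k(v_\eps)$ satisfies
\begin{equation}\label{eq:chi}
|u_\eps-a-\gamma\chi_\eps|+\chi_\eps(1-\chi_\eps)\le Cd_\eps,\qquad|\nabla\chi_\eps|\le Ce_\eps .
\end{equation}
If the energies are bounded, then $\iO d_\eps^2\de x\le C\eps$. Along a subsequence we therefore have $\mu_\eps\wk\mu$ on $\Ob$ and $u_\eps\to u_A$ in $L^1(\Omega)$, with $|\nabla\chi_A|\le C\mu$.

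\subsection{Integral interfaces}
We use the following four theorems. Varifolds are $(N-1)$-dimensional. If the first variation $\delta\mathbf V$ is a Radon measure, we write its absolutely continuous part as $-\vec H\|\mathbf V\|$.
\begin{itemize}
\item (Allard \cite[5.5(1)]{All72}.) If $\delta\mathbf V$ is a Radon measure and $\|\mathbf V\|$ has positive upper $(N-1)$-density $\|\mathbf V\|$-a.e., then $\mathbf V$ is rectifiable.
\item (Brakke \cite[5.8]{Bra}.) If $\mathbf V$ is integral and $\delta\mathbf V$ is a Radon measure, then $\vec H$ is a.e.\ normal to the tangent plane.
\item (Menne \cite{Men}.) Under the same hypotheses, $\|\mathbf V\|$ is carried by countably many $C^2$-hypersurfaces, and on each of them $\vec H$ agrees $\|\mathbf V\|$-a.e.\ with the classical mean curvature vector.
\item (Modica \cite{Mod}; see also \cite{CGS}.) If $0\le F\in C^2(\R)$ and $w$ is a bounded solution of $\Delta w=F'(w)$ in $\R^N$, then $\frac12|\nabla w|^2\le F(w)$.
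\end{itemize}

\begin{definition}[Integral interface]\label{def:interface}
Let $\mu$ be a finite measure on $\Ob$ and let $A$ have finite perimeter in $\Omega$. The pair $(\mu,A)$ is an integral interface if:
\begin{enumerate}
\item $\mu=\sigma\theta\,\Hd\llcorner\Sigma$, where $\Sigma\subset\Ob$ is countably $(N-1)$-rectifiable and $\theta:\Sigma\to\{1,2,\dots\}$;
\item the first variation in $\R^N$ of the integral varifold $\mathbf v(\Sigma,\theta)$ is a finite measure;
\item $\partial^*A=\{x\in\Sigma\cap\Omega:\theta(x)\text{ is odd}\}$ up to $\Hd$-null sets.
\end{enumerate}
With $\nu$ a unit normal to $\Sigma$, its weighted first variation is
\[
\delta_\sigma\mu(\Psi):=\int\big((\Id-\nu\otimes\nu):\nabla\Psi+\nabla\log\sigma\cdot\Psi\big)\de\mu .
\]
\end{definition}

From now on $\vec H$ refers to $\mathbf v(\Sigma,\theta)$, and $H_A:=\vec H\cdot n_A$ on $\partial^*A$. By Menne's theorem, $H_A$ is the classical mean curvature of $C^2$-hypersurfaces covering almost all of $\partial^*A$. It therefore depends on $A$ alone, and not on $\theta$ or on the rest of $\Sigma$. We write $\nabla^\perp:=(\nu\otimes\nu)\nabla$.

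\begin{lemma}\label{lem:curv}
Let $(\mu,A)$ be an integral interface. Suppose that $\vec V\in L^1(\mu;\R^N)$ satisfies $\int\vec V\cdot\Psi\de\mu=-\delta_\sigma\mu(\Psi)$ for all tangential $\Psi$. Then $\vec V$ is parallel to $\nu$ $\mu$-a.e.\ in $\Ob$, and $\vec V=\vec H-\nabla^\perp\log\sigma$ $\mu$-a.e.\ in $\Omega$.
\end{lemma}
\begin{proof}
Using $\Psi/\sigma$ as a test field, we see that the measure $\delta\mathbf v(\Sigma,\theta)+(\vec V+\nabla^\perp\log\sigma)\theta\Hd\llcorner\Sigma$ annihilates tangential fields. It thus vanishes in $\Omega$ and is parallel to $n_\Omega$ on $\partial\Omega$. Take its absolutely continuous part, and use Brakke's theorem and the fact that $\nu=\pm n_\Omega$ a.e.\ on $\Sigma\cap\partial\Omega$.
\end{proof}

\section{First variations and the Gibbs--Thomson relation without energy convergence}\label{sec:static}

We first consider phase fields that do not depend on time. The hypothesis is a bound on the chemical potential
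\begin{equation}\label{eq:f}
f_\eps:=-\eps\Delta u_\eps+\frac1\eps\partial_uW(x,u_\eps).
\end{equation}

\begin{theorem}[Convergence of first variations]\label{thm:static}
Let $u_\eps\in H^2(\Omega;[-M,M])$ satisfy $\nabla u_\eps\cdot n_\Omega=0$ on $\partial\Omega$ and
\begin{equation}\label{eq:hyp}
\sup_\eps\Big(E_\eps[u_\eps]+\iO|f_\eps|(1+|\nabla u_\eps|)\de x\Big)<\infty,\qquad\eps\iO f_\eps^2\de x\to0 .
\end{equation}
Suppose that $\mu_\eps\wk\mu$ on $\Ob$ and $u_\eps\to u_A$ in $L^1(\Omega)$, as is always true along a subsequence. Then $q_\eps\to0$ in $L^1(\Omega)$, the pair $(\mu,A)$ is an integral interface, and for every tangential $\Psi$,
\begin{equation}\label{eq:firstvar}
\iO f_\eps\,\gamma\nabla v_\eps\cdot\Psi\de x\to-\delta_\sigma\mu(\Psi).
\end{equation}
\end{theorem}

By H\"older's inequality, \eqref{eq:hyp} holds if $E_\eps[u_\eps]+\eps^{-1}\iO f_\eps^2\de x$ is bounded. This is the case needed for the flow. The weaker form \eqref{eq:hyp} also covers chemical potentials of order one.

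\begin{corollary}[Gibbs--Thomson relation]\label{cor:GT}
Let $u_\eps\in H^2(\Omega;[-M,M])$ have bounded energies and solve $\eps\Delta u_\eps-\eps^{-1}\partial_uW(x,u_\eps)=\lambda_\eps$ with Neumann boundary conditions, where $\lambda_\eps\to\lambda_0$ in $\R$. Then every subsequential limit $(\mu,A)$ is an integral interface, and $\Hd$-a.e.
\[
\gamma\lambda_0=\theta(-\sigma H_A+\nabla\sigma\cdot n_A)\ \text{ on }\partial^*A,\qquad\sigma\vec H=\nabla^\perp\sigma\ \text{ on }(\Sigma\cap\Omega)\setminus\partial^*A .
\]
\end{corollary}

The hypotheses of Theorem \ref{thm:static} are in force in the next three lemmas.

\subsection{A priori estimates}

\begin{lemma}\label{lem:apriori}
For $0<\tau\le\tau_0$, and with $C$ independent of $\tau$,
\begin{equation}\label{eq:tails}
\mu_\eps(\{d_\eps<\tau\})\le C(\tau+\eps),\qquad\iO d_\eps\de x\le C\eps .
\end{equation}
Moreover, there are measures $\omega_\eps\ge\eps^3|\nabla^2u_\eps|^2\mathcal L^N\llcorner\Omega$ on $\Ob$ with bounded mass such that
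\begin{equation}\label{eq:divS}
\Big|\int S_\eps:\nabla\Psi\de x\Big|\le\int|\Psi|\de\omega_\eps\quad\text{for all Lipschitz }\Psi:\R^N\to\R^N .
\end{equation}
\end{lemma}
\begin{proof}
Let $\ell\in\{a,b\}$ and $w:=u_\eps-\ell$. Put $\psi(s):=\zeta(s)\max\{-\tau,\min\{s,\tau\}\}$, where $\zeta$ is a fixed cut-off supported in $(-2\tau_0,2\tau_0)$ and equal to $1$ on $[-\tau_0,\tau_0]$. Testing \eqref{eq:f} with $\psi(w)$ gives
\[
\iO\Big(\eps\psi'(w)\nabla u_\eps\cdot\nabla w+\frac1\eps\partial_uW(x,u_\eps)\psi(w)\Big)\de x\le\tau\iO|f_\eps|\de x .
\]
On $\{|w|<\tau\}$ we have $\psi'=1$ and $\nabla u_\eps\cdot\nabla w\ge\frac12|\nabla u_\eps|^2-C$. Elsewhere $|\psi'|\le C\tau$. By \eqref{eq:growth} and \eqref{eq:convexwell},
\[
\int_{\{|w|<\tau\}}e_\eps\de x+\frac\tau\eps\int_{\{\tau\le|w|\le\tau_0\}}|w|\de x\le C(\tau+\eps).
\]
This proves the first bound in \eqref{eq:tails}. For the second, take $\tau=\eps$ and use $d_\eps\le CW(x,u_\eps)$ on $\{d_\eps>\tau_0\}$. Note that \eqref{eq:tails} used only the bounds on the energy and on $\|f_\eps\|_{L^1}$.

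Next, $S_\eps\in W^{1,1}(\Omega)$ has divergence $g_\eps:=f_\eps\nabla u_\eps+\eps^{-1}\partial_xW(x,u_\eps)$. This is bounded in $L^1(\Omega)$ by \eqref{eq:hyp}, \eqref{eq:growth} and \eqref{eq:tails}. The Neumann condition gives
\begin{equation}\label{eq:stress}
\iO S_\eps:\nabla\Psi\de x=-\iO g_\eps\cdot\Psi\de x+\int_{\partial\Omega}e_\eps\,\Psi\cdot n_\Omega\de\Hd .
\end{equation}
As in \cite{MT}, choosing for $\Psi$ a $C^1$-extension of $n_\Omega$ bounds $\int_{\partial\Omega}e_\eps\de\Hd$. Finally, $\eps^3|\Delta u_\eps|^2\le2\eps f_\eps^2+Ce_\eps$, so the $H^2$-estimate for the Neumann problem bounds $\iO\eps^3|\nabla^2u_\eps|^2\de x$. We may take $\omega_\eps:=(|g_\eps|+\eps^3|\nabla^2u_\eps|^2)\mathcal L^N\llcorner\Omega+e_\eps\Hd\llcorner\partial\Omega$.
\end{proof}

\subsection{Equipartition and distribution of energy}

We shall insert the gradients of the following functions into \eqref{eq:divS}. The proof is given in Appendix \ref{sec:convex}.

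\begin{theorem}[Convex test functions]\label{thm:convex}
Let $m\ge1$ and let $K\subset\R^m$ be bounded and measurable. There is $\phi\in C^{1,1}(\R^m)$ with $0\le\nabla^2\phi\le\Id$ and $|\nabla\phi|\le C_m|K|^{1/m}$, such that $1$ is an eigenvalue of $\nabla^2\phi(x)$ for a.e.\ $x\in K$.
\end{theorem}

\begin{lemma}[Equipartition]\label{lem:equi}
We have $q_\eps\to0$ in $L^1(\Omega)$.
\end{lemma}
\begin{proof}
Fix $\tau\le\tau_0$ and let $K_\eps:=\{d_\eps\ge\tau\}$. Then $|K_\eps|\le C\eps/\tau^2$, and $\int_{\Omega\setminus K_\eps}|q_\eps|\de x\le C(\tau+\eps)$ by \eqref{eq:tails}.

\step{Step 1 (The positive part).} Let $z_\eps$ solve $z_\eps-\eps^2\Delta z_\eps=\eps f_\eps$ with Neumann conditions. Then
\begin{equation}\label{eq:z}
\iO(z_\eps^2+\eps^2|\nabla z_\eps|^2)\de x\le\eps^2\iO f_\eps^2\de x=o(\eps).
\end{equation}
The function $w_\eps:=u_\eps-z_\eps$ solves the Neumann problem for $w_\eps-\eps^2\Delta w_\eps=u_\eps-\partial_uW(x,u_\eps)$, whose right-hand side is uniformly bounded. By the maximum principle and local $W^{2,2N}$-estimates, the functions $w_\eps(\eps\,\cdot)$ are bounded in $C^{1,1/2}$ on the intersection of $\Ob/\eps$ with any unit ball, uniformly in the ball and in $\eps$. Furthermore,
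\[
|\eps^2\Delta w_\eps-\partial_uW(x,w_\eps)|\le C|z_\eps|,\qquad|W(x,w_\eps)-W(x,u_\eps)|\le C(d_\eps|z_\eps|+z_\eps^2).
\]
Thus $P_\eps:=\frac{\eps^2}2|\nabla w_\eps|^2-W(x,w_\eps)$ is uniformly bounded, and $\eps^{-1}P_\eps-q_\eps\to0$ in $L^1(\Omega)$ by \eqref{eq:z}.

We claim that for every $\eta>0$ there is $L$ such that
\begin{equation}\label{eq:claim}
\eps<1/L\ \text{ and }\ P_\eps(x)>\eta\quad\Longrightarrow\quad\int_{\Omega\cap B_{L\eps}(x)}z_\eps^2\ge\eps^N/L .
\end{equation}
Otherwise there are counterexamples $(\eps_j,x_j)$ with $L=j$, and we may assume $x_j\to x_0$. A subsequence of $w_{\eps_j}(x_j+\eps_j\,\cdot)$ converges locally in $C^1$ to a bounded solution of $\Delta w=\partial_uW(x_0,w)$, either on $\R^N$ or on a closed half-space with the Neumann condition. It satisfies $\frac12|\nabla w(0)|^2-W(x_0,w(0))\ge\eta$. After an even reflection in the second case, this contradicts Modica's theorem.

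Integrating \eqref{eq:claim} in $x$ gives $|\{P_\eps>\eta\}|\le CL^{N+1}\iO z_\eps^2\de x=o(\eps)$. Hence $\limsup_\eps\iO q_\eps^+\de x\le C\tau+C\eta/\tau^2$. Letting $\eta\to0$ and then $\tau\to0$, we obtain $q_\eps^+\to0$ in $L^1(\Omega)$.

\step{Step 2 (The negative part).} The eigenvalues of $S_\eps$ are $e_\eps$ and $-q_\eps$, so $S_\eps\ge-q_\eps\Id$. Let $\phi$ be given by Theorem \ref{thm:convex} for $K_\eps\subset\R^N$. Since $\chi_{K_\eps}\le\Delta\phi\le N$ a.e., \eqref{eq:divS} yields
\[
\int_{K_\eps}q_\eps^-\de x\le\iO S_\eps:\nabla^2\phi\de x+N\iO q_\eps^+\de x\le C|K_\eps|^{1/N}+N\iO q_\eps^+\de x\to0 .
\]
Letting $\tau\to0$ finishes the proof.
\end{proof}

The next lemma says that the energy is distributed among the values of $u_\eps$ exactly as in the optimal profile, regardless of the number of layers.

\begin{lemma}[Distribution among levels]\label{lem:levels}
For every $G\in C(\Ob\times\R)$,
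\[
\iO G(x,u_\eps)\de\mu_\eps\to\int\frac1{\sigma(x)}\int_{a(x)}^{b(x)}G(x,s)\sqrt{2W(x,s)}\de s\de\mu(x).
\]
\end{lemma}
\begin{proof}
Let $\pi$ be a limit point of the images of $\mu_\eps$ under $x\mapsto(x,u_\eps(x))$. Disintegrate $\pi=\mu\otimes\pi_x$, with probability measures $\pi_x$ on $[-M,M]$. By \eqref{eq:tails}, $\pi(\{d=0\})=0$.

Let $g\in C^1(\Ob\times\R)$ have compact support in $\{d>0\}$, and put $h:=g/\sqrt{2W}$. Testing \eqref{eq:f} with $h(x,u_\eps)$, we get
\[
\Big|\iO\Big(\eps|\nabla u_\eps|^2\partial_uh+\frac1\eps h\,\partial_uW\Big)\de x\Big|\le C\iO(|f_\eps|d_\eps+\eps|\nabla u_\eps|)\de x\to0,
\]
because $\|d_\eps\|_{L^2}^2\le C\eps$. Now $\eps|\nabla u_\eps|^2=e_\eps+q_\eps$ and $2W/\eps=e_\eps-q_\eps$. Lemma \ref{lem:equi} therefore gives
\[
0=\int\Big(\partial_uh+\frac{h\,\partial_uW}{2W}\Big)\de\pi=\int\frac{\partial_ug}{\sqrt{2W}}\de\pi .
\]
We may multiply $g$ by functions of $x$ and let it run through a countable dense family. It follows that, for $\mu$-a.e.\ $x$, the measure $\pi_x$ is a constant multiple of $\sqrt{2W(x,s)}\de s$ on each component of $\R\setminus\{a(x),b(x)\}$. The constant is zero on the unbounded components, and hence is $1/\sigma(x)$ on the bounded one.
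\end{proof}

\subsection{Proof of Theorem \ref{thm:static} (Convergence of first variations)}

\begin{proof}
All asserted limits are determined by $\mu$, so we may pass to subsequences freely. Let $\nu_\eps:=\nabla u_\eps/|\nabla u_\eps|$, with a fixed unit vector in its place where $\nabla u_\eps=0$. Then
\begin{equation}\label{eq:Sdec}
S_\eps=e_\eps(\Id-\nu_\eps\otimes\nu_\eps)-q_\eps\,\nu_\eps\otimes\nu_\eps .
\end{equation}
We may assume that $\omega_\eps\wk\omega$ and that the varifolds $\mu_\eps\otimes\delta_{\nu_\eps^\perp}$ converge to a varifold $\mathbf V$ in $\R^N$. Its weight is $\mu$, and $|\delta\mathbf V|\le\omega$ by \eqref{eq:divS} and Lemma \ref{lem:equi}.

\step{Step 1 (Rectifiability).} By Lemma \ref{lem:levels}, we can fix $\tau>0$ so small that
\begin{equation}\label{eq:half}
\liminf_{\eps\to0}\mu_\eps(U\cap\{d_\eps\ge\tau\})\ge\tfrac12\mu(U)\quad\text{for all open }U\subset\R^N.
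\end{equation}
Fix $x_0\in\Ob$ and write $B_r=B_r(x_0)$. Choose an orthonormal basis $(\mathbf e_i)$ and $r_0>0$ such that $x+t\mathbf e_i\in\Omega$ for all $x\in\Omega\cap B_{r_0}$ and $t\in[0,r_0]$. If $x_0\in\partial\Omega$, a basis with $\mathbf e_i\cdot n_\Omega(x_0)=-N^{-1/2}$ has this property. Let $\Pi_i$ be the orthogonal projection onto $\mathbf e_i^\perp$. For $\eps<r<r_0$, put $F_\eps:=B_r\cap\{d_\eps\ge\tau\}$.

For a.e.\ $x\in F_\eps$, the function $u_\eps$ is absolutely continuous on the segment $[x,x+\eps\mathbf e_i]$. Either $d_\eps\ge\tau/2$ on the whole segment, or $u_\eps$ varies on it by at least $\tau/2-C\eps$. In both cases the integral of $e_\eps$ over the segment is at least some $c>0$. Let $K_i$ be the set of $y\in\mathbf e_i^\perp$ for which the integral of $e_\eps$ over $\Pi_i^{-1}(y)\cap B_{2r}$ is at least $c$. Then
\[
\Hd(K_i)\le C\mu_\eps(B_{2r}),\qquad\Pi_ix\in K_i\ \text{ for a.e. }x\in F_\eps .
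\]
Let $\phi_i$ be given by Theorem \ref{thm:convex} for $K_i$, with $m=N-1$, and set $\phi:=\sum_i\phi_i\circ\Pi_i$. Then $0\le\nabla^2\phi\le N\Id$ and $|\nabla\phi|\le C\mu_\eps(B_{2r})^{1/(N-1)}$. At a.e.\ point of $F_\eps$ there are unit vectors $w_i\perp\mathbf e_i$ with $\nabla^2\phi\ge\sum_iw_i\otimes w_i$. Consequently
\[
(\Id-\nu_\eps\otimes\nu_\eps):\nabla^2\phi\ge\sum_i\big(1-(w_i\cdot\nu_\eps)^2\big)\ge\sum_i(\mathbf e_i\cdot\nu_\eps)^2=1\quad\text{a.e.\ in }F_\eps,
\]
and the left-hand side is nonnegative a.e.\ elsewhere. Use $\Psi=\zeta\nabla\phi$ in \eqref{eq:divS}, where $\zeta$ is a standard cut-off between $B_r$ and $B_{2r}$. By \eqref{eq:Sdec},
\[
\mu_\eps(F_\eps)\le C\|q_\eps\|_{L^1}+C\mu_\eps(B_{2r})^{\frac1{N-1}}\big(\omega_\eps(B_{2r})+r^{-1}\mu_\eps(B_{2r})\big).
\]
Passing to the limit with \eqref{eq:half}, we obtain
\begin{equation}\label{eq:iso}
\mu(B_r)\le C\mu(B_{3r})^{\frac1{N-1}}\big(\omega(B_{3r})+r^{-1}\mu(B_{3r})\big).
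\end{equation}
By differentiation of measures, for $\mu$-a.e.\ $x_0$ both $\omega(B_r)/\mu(B_r)$ and $r^N/\mu(B_r)$ stay bounded as $r\to0$. The second bound gives radii $r_j\to0$ with $\mu(B_{3r_j})\le3^{N+1}\mu(B_{r_j})$. For these radii, \eqref{eq:iso} implies $\mu(B_{3r_j})\ge cr_j^{N-1}$. By Allard's theorem $\mathbf V$ is rectifiable. We write $\mu=\Theta\,\Hd\llcorner\Sigma$ with $\Theta>0$.

\step{Step 2 (Integrality and parity).} Since $|\nabla\chi_A|\le C\mu$, we have $\partial^*A\subset\Sigma$ up to a null set. At $\Hd$-a.e.\ $x_0\in\Sigma$, the blow-ups of $\mathbf V$ converge to a plane $P$ with multiplicity $\Theta_0:=\Theta(x_0)$, we have $\omega(B_r(x_0))=O(r^{N-1})$, and one of the following holds:
\begin{itemize}
\item[(a)] $x_0\in\partial^*A$ and $n_A(x_0)\perp P$;
\item[(b)] $x_0\in\Omega$, and $A$ has density $0$ or $1$ at $x_0$;
\item[(c)] $x_0\in\partial\Omega$ and $n_\Omega(x_0)\perp P$.
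\end{itemize}
Fix such a point, and let $W_0,a_0,b_0,\sigma_0$ denote $W,a,b,\sigma$ frozen at $x_0$. We show that $\Theta_0/\sigma_0$ is an integer, which is odd in case (a) and even in case (b). Choose coordinates $x=(y,z)\in\R^{N-1}\times\R$ with $x_0=0$ and $P=\{z=0\}$. Let $Q:=B'\times(-1,1)$, where $B'$ is the unit ball of $\R^{N-1}$.

\step{Substep 2.1 (Blow-up).} Fix $\kappa\in(0,\frac14)$ and $G\in C_c((a_0,b_0);[0,1])$ with $\int G\sqrt{2W_0}\de s>(1-\kappa)\sigma_0$. Given $r_j\to0$ and $\eps_j$, set
\[
\delta_j:=\eps_j/r_j,\quad\Omega_j:=\Omega/r_j,\quad u_j:=u_{\eps_j}(r_j\,\cdot),\quad(e_j,q_j,S_j):=r_j\,(e_{\eps_j},q_{\eps_j},S_{\eps_j})(r_j\,\cdot).
\]
We choose $\eps_j$ after $r_j$, and so small that $\delta_j\to0$ and the following hold for large $j$:
\begin{gather}
e_j\mathcal L^N\wk\Theta_0\Hd\llcorner P\ \text{ in }\R^N,\qquad\int_{Q\cap\Omega_j}\big(|q_j|+\delta_j|\nabla_yu_j|^2+e_j\chi_{\{|z|>1/2\}}\big)\de x\to0,\label{eq:b1}\\
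\int_{Q\cap\Omega_j}\delta_j^3|\nabla^2u_j|^2\de x\le C,\qquad\int_{Q\cap\Omega_j}(1-G(u_j))e_j\de x\le\kappa\Theta_0|B'|,\label{eq:b2}\\
\Big|\int S_j:\nabla\Psi\de x\Big|\le Cr_j\|\Psi\|_\infty\quad\text{for }\Psi\in C_c^1(Q;\R^N).\label{eq:b3}
\end{gather}
Here \eqref{eq:b1} comes from varifold convergence and Lemma \ref{lem:equi}. The second bound in \eqref{eq:b2} comes from Lemma \ref{lem:levels}. The other two bounds come from Lemma \ref{lem:apriori} and $\omega(B_r)=O(r^{N-1})$. In cases (a) and (b) we also arrange that $u_j\to u_\infty$ in $L^1(Q)$, where $u_\infty$ equals $a_0$ or $b_0$ on each side of $P$. The two values differ in case (a) and agree in case (b).

\step{Substep 2.2 (Most fibers carry energy close to $\Theta_0$).} Let $\zeta\in C_c^\infty((-1,1);[0,1])$ equal $1$ on $[-\frac12,\frac12]$, and put $m_j(y):=\int\zeta(z)e_j(y,z)\de z$. Testing \eqref{eq:b3} with fields $\zeta(z)(X(y),0)$ and using \eqref{eq:b1}, we find
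\[
\nabla m_j=\dv F_j+\lambda_j\ \text{ in }B',\qquad\|F_j\|_{L^1(B')}+|\lambda_j|(B')\to0,
\]
where $F_j:=\int\zeta\delta_j\nabla_yu_j\otimes\nabla_yu_j\de z$ and $\lambda_j$ is a vector measure. It follows that $m_j\to\Theta_0$ in measure. We recall the argument, which is from \cite{All86}.

For $\varphi\in C_c^\infty(B')$ we have $\nabla(\varphi m_j)=\dv(\varphi F_j)+\tilde\lambda_j$, with bounded measures $\tilde\lambda_j$ supported in a fixed compact set. After a mollification that changes $\varphi m_j$ by $o(1)$ in $L^1$, all terms are smooth and
\[
\varphi m_j=\Delta^{-1}\dv\dv(\varphi F_j)+\Delta^{-1}\dv\tilde\lambda_j ,
\]
where $\Delta^{-1}$ is convolution with the fundamental solution. The first term tends to zero in distributions, and also in measure by the weak $(1,1)$ Calder\'on--Zygmund estimate. The second term is precompact in $L^1_{\rm loc}$. It therefore converges in $L^1_{\rm loc}$ to the distributional limit $\varphi\Theta_0$ of the left-hand side.

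\step{Substep 2.3 (Counting transitions on one fiber).} By Substep 2.2 and Chebyshev's inequality there are $y_j\in B'$ such that, on the segments $I_j:=(\{y_j\}\times(-1,1))\cap\Omega_j$,
\begin{equation}\label{eq:fiber}
\begin{gathered}
\int_{I_j}e_j\to\Theta_0,\qquad\int_{I_j}\big(|q_j|+\delta_j|\nabla_yu_j|^2+e_j\chi_{\{|z|>1/2\}}\big)\to0,\\
\int_{I_j}\delta_j^3|\nabla^2u_j|^2\le C,\qquad\int_{I_j}(1-G(u_j))e_j\le4\kappa\Theta_0 .
\end{gathered}
\end{equation}
In cases (a) and (b) we also require $\int_{I_j}|u_j-u_\infty|\to0$. By avoiding a null set of $y_j$, we ensure that $u_j$ and $\nabla u_j$ restrict to $H^1$-functions on $I_j$ and, in case (c), that the Neumann condition holds at the endpoint on $\partial\Omega_j$.

Put $U_j(t):=u_j(y_j,\delta_jt)$ and $Z_j(t):=\delta_j\nabla u_j(y_j,\delta_jt)$. They are defined on intervals whose lengths tend to infinity, and $U_j'$ is the last component of $Z_j$. By \eqref{eq:fiber}, $Z_j$ is bounded in $H^1$, and hence in $C^{0,1/2}$. The functions $\frac12(U_j')^2-W((r_jy_j,\eps_jt),U_j)$ are thus bounded in $C^{0,1/2}$. They tend to zero in $L^1$, and therefore uniformly. In particular,
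\begin{equation}\label{eq:ode}
\sup\big|\tfrac12(U_j')^2-W_0(U_j)\big|\to0 .
\end{equation}
For the same reason, $U_j'\to0$ uniformly on the parts corresponding to $\frac12\le|z|\le1$. In case (c), $U_j'$ also tends to zero at the endpoint on $\partial\Omega_j$, since $Z_j$ is bounded and is orthogonal there to a unit vector that becomes vertical. By \eqref{eq:ode}, the values of $U_j$ at both endpoints approach $\{a_0,b_0\}$. In cases (a) and (b), $U_j$ stays near a single well on each outer part, and that well is the corresponding value of $u_\infty$.

Let $[\alpha,\beta]\subset(a_0,b_0)$ contain the support of $G$. For large $j$, \eqref{eq:ode} gives $|U_j'|\ge c>0$ wherever $U_j\in[\alpha,\beta]$. Hence $U_j^{-1}([\alpha,\beta])$ consists of $n_j$ intervals, each mapped monotonically onto $[\alpha,\beta]$. The number $n_j$ is odd in case (a) and even in case (b). It is bounded because $\int(U_j')^2\de t$ is, so we may assume $n_j=n$. By \eqref{eq:fiber}, \eqref{eq:ode} and a change of variables,
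\[
\int_{I_j}G(u_j)e_j=\int G(U_j)(U_j')^2\de t+o(1)=n\int G\sqrt{2W_0}\de s+o(1).
\]
Comparing with \eqref{eq:fiber}, we obtain $(1-4\kappa)\Theta_0\le n\sigma_0\le\Theta_0/(1-\kappa)$. Since $\kappa$ is arbitrary, $\theta:=\Theta/\sigma$ is an integer with the asserted parity. Finally, testing $\delta\mathbf V$ with $\Psi/\sigma$ shows that $\delta\mathbf v(\Sigma,\theta)$ is a finite measure. Thus $(\mu,A)$ is an integral interface.

\step{Step 3 (The limit of the first variations).} Let $\Psi$ be tangential, and note that $\gamma\nabla v_\eps=\nabla u_\eps-p(x,u_\eps)$. For $h_0,h_1\in C^1(\Ob)$, testing \eqref{eq:f} with $h_0+h_1u_\eps$ gives
\[
\iO f_\eps(h_0+h_1u_\eps)\de x=\iO\Big(\frac1\eps\partial_uW\,(h_0+h_1u_\eps)+\eps|\nabla u_\eps|^2h_1\Big)\de x+o(1).
\]
The functions $f_\eps$, $\eps^{-1}\partial_uW(x,u_\eps)$ and $\eps|\nabla u_\eps|^2$ are bounded in $L^1$, the second by \eqref{eq:tails}. By uniform approximation, the identity therefore holds for continuous $h_0,h_1$. Apply it with $h_0+h_1s=p(x,s)\cdot\Psi$ and combine it with \eqref{eq:stress}. We get
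\[
\iO f_\eps\gamma\nabla v_\eps\cdot\Psi\de x=-\iO S_\eps:\nabla\Psi\de x-\iO\Big(\eps|\nabla u_\eps|^2\nabla\log\gamma+\frac1\eps R(x,u_\eps)\Big)\cdot\Psi\de x+o(1).
\]
By Step 1 and Lemma \ref{lem:equi}, $S_\eps\mathcal L^N\wk(\Id-\nu\otimes\nu)\mu$ and $\eps|\nabla u_\eps|^2\mathcal L^N\wk\mu$.

For the last term, let $k_\tau:[0,\infty)\to[0,1]$ be continuous, equal to $0$ on $[0,\tau]$ and to $1$ on $[2\tau,\infty)$. By \eqref{eq:R} and \eqref{eq:tails},
\[
\iO(1-k_\tau(d_\eps))\frac{|R(x,u_\eps)|}\eps\de x\le C\varrho(2\tau).
\]
The remaining part is $k_\tau(d)\frac R{2W}(e_\eps-q_\eps)$, to which Lemmas \ref{lem:equi} and \ref{lem:levels} apply. Letting $\eps\to0$ and then $\tau\to0$, we find
\[
\iO\frac1\eps R(x,u_\eps)\cdot\Psi\de x\to\int\frac1\sigma\Big(\int_a^b\frac R{\sqrt{2W}}\de s\Big)\cdot\Psi\de\mu .
\]
Together with \eqref{eq:dsigma}, this proves \eqref{eq:firstvar}.
\end{proof}

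\subsection{Proof of Corollary \ref{cor:GT} (Gibbs--Thomson relation)}

\begin{proof}
Here $f_\eps=-\lambda_\eps$, so \eqref{eq:tails} holds, and \eqref{eq:hyp} follows once $\nabla u_\eps$ is bounded in $L^1$. Elliptic estimates give $\eps|\nabla u_\eps|\le C$. We claim that
\[
\eps|\nabla u_\eps(x)|\le C\eps+C\eps^{-N}\int_{\Omega\cap B_{3\eps}(x)}d_\eps\qquad\text{for }x\in\Omega .
\]
If $d_\eps\ge\tau_0$ somewhere in $\Omega\cap B_{2\eps}(x)$, the Lipschitz bound shows that the integral is at least $c\eps^N$, and the claim follows. Otherwise $u_\eps$ stays near one well $\ell$ in this set. Then $w:=u_\eps(\cdot)-\ell(x)$ satisfies the Neumann condition, together with $|w|\le d_\eps+C\eps$ and $\eps^2|\Delta w|\le C(|w|+\eps)$. The claim now follows from the local $L^1$--$L^\infty$ and gradient estimates at scale $\eps$. Integrating the claim and using \eqref{eq:tails} gives $\|\nabla u_\eps\|_{L^1}\le C$.

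Theorem \ref{thm:static} thus applies. Since $v_\eps\to\chi_A$ in $L^1$, integration by parts in \eqref{eq:firstvar} gives $\delta_\sigma\mu(\Psi)=\lambda_0\iO\gamma\Psi\cdot n_A\de|\nabla\chi_A|$. We conclude by Lemma \ref{lem:curv} with $\vec V=-\frac{\lambda_0\gamma}{\sigma\theta}\,n_A\chi_{\partial^*A}$.
\end{proof}

\section{Unconditional convergence of the gradient flow}\label{sec:flow}

Fix $T\in(0,\infty)$. A \emph{weak solution} of \eqref{eq:AC} is a bounded function in $H^1((0,T);L^2(\Omega))\cap L^2((0,T);H^2(\Omega))$ that satisfies the equation and the boundary condition for a.e.\ time. It belongs to $C([0,T];H^1(\Omega))$. The solutions of \cite[Definition 4.1]{GMS} are of this kind. If $W$ increases with $|u|$ for large $|u|$, then uniformly bounded $H^1$ data have uniformly bounded solutions \cite[Theorem A.1]{GMS}. We write $\mu^\eps_t$ for the energy measure of $u_\eps(\cdot,t)$.

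\begin{definition}[Weighted Brakke flow]\label{def:brakke}
Let $(\mu_t)_{t\in[0,T]}$ be a measurable family of measures on $\Ob$ with bounded mass. Let $A(t)\subset\Omega$ be sets with $\chi_A\in C^{1/2}([0,T];L^1(\Omega))\cap BV(\Omega\times(0,T))$. They form a weighted Brakke flow if there is $\vec V\in L^2(\mu_t\de t;\R^N)$, vanishing on $\partial\Omega\times(0,T)$, with the following properties.
\begin{enumerate}
\item (Integrality). For a.e.\ $t$, the pair $(\mu_t,A(t))$ is an integral interface.
\item (Motion law). For a.e.\ $t$ and all tangential $\Psi$,
\begin{equation}\label{eq:motion}
\int\vec V\cdot\Psi\de\mu_t=-\delta_\sigma\mu_t(\Psi).
\end{equation}
\item (Brakke's inequality). For all $0\le t_1<t_2\le T$ and $0\le\phi\in C^1(\Ob\times[0,T])$,
\begin{equation}\label{eq:brakke}
\int\phi\de\mu_t\Big|_{t=t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int\big(\partial_t\phi+\nabla\phi\cdot\vec V-\phi|\vec V|^2\big)\de\mu_t\de t .
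\end{equation}
\item (Transport of the phase). With $V:=\vec V\cdot n_{A(t)}$, for all $T'\le T$ and $\zeta\in C^1(\Ob\times[0,T])$,
\begin{equation}\label{eq:transport}
\int_{A(t)}\zeta\de x\Big|_{t=0}^{T'}=\int_0^{T'}\!\!\int_{A(t)}\partial_t\zeta\de x\de t-\int_0^{T'}\!\!\iO V\zeta\de|\nabla\chi_{A(t)}|\de t .
\end{equation}
\end{enumerate}
\end{definition}

The test fields in \eqref{eq:motion} need not vanish on $\partial\Omega$; this is the weak form of the right angle condition. No boundary condition is placed on $\phi$ in \eqref{eq:brakke}. We can now state the main result.

\begin{theorem}[Unconditional convergence]\label{thm:flow}
Let $\Omega$ and $W$ be as in Subsection \ref{subsec:setting}. Let $u_\eps$ be weak solutions of \eqref{eq:AC} with
\[
\sup_\eps\big(E_\eps[u_\eps(\cdot,0)]+\|u_\eps\|_{L^\infty(\Omega\times(0,T))}\big)<\infty .
\]
Then the following hold along a subsequence.
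\begin{enumerate}
\item (Compactness). We have $\mu_t^\eps\wk\mu_t$ on $\Ob$ for every $t\in[0,T]$, $u_\eps\to u_A$ in $C([0,T];L^1(\Omega))$, and $q_\eps\to0$ in $L^1(\Omega\times(0,T))$.
\item (Limit evolution). The family $(\mu_t,A(t))$ is a weighted Brakke flow. For a.e.\ $t$, the normal velocity $V$ in \eqref{eq:transport} satisfies
\begin{equation}\label{eq:pointwise}
\sigma V=\sigma H_{A(t)}-\nabla\sigma\cdot n_{A(t)}\qquad\Hd\text{-a.e.\ on }\partial^*A(t).
\end{equation}
\item (Sharp dissipation). If $E_\eps[u_\eps(\cdot,0)]\to E[u_{A(0)}]$, then for a.e.\ $T'\in(0,T)$,
\begin{equation}\label{eq:diss}
E[u_{A(T')}]+\int_0^{T'}\!\!\iO\sigma V^2\de|\nabla\chi_{A(t)}|\de t\le E[u_{A(0)}].
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
Integrality gives $\mu_t\ge\sigma|\nabla\chi_{A(t)}|$ for a.e.\ $t$, and \eqref{eq:EC} is equivalent to equality for a.e.\ $t$. In that case \eqref{eq:transport}, \eqref{eq:motion} and \eqref{eq:diss} are the three conditions that define a $BV$ solution in \cite[Definition 4.2]{GMS}.
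\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
Here $f_\eps=-\eps\partial_tu_\eps$. Set $J_\eps:=f_\eps\nabla u_\eps$ and $D_\eps(t):=\iO\eps|\partial_tu_\eps|^2\de x=\eps^{-1}\iO f_\eps^2\de x$. Mollifying in time and integrating by parts in space gives, for $\phi\in C^1(\Ob\times[0,T])$,
\begin{equation}\label{eq:local}
\int\phi\de\mu_t^\eps\Big|_{t=t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\iO\big(e_\eps\partial_t\phi+J_\eps\cdot\nabla\phi-\phi\,\eps|\partial_tu_\eps|^2\big)\de x\de t .
\end{equation}
The choice $\phi=1$ bounds both $\sup_tE_\eps[u_\eps(\cdot,t)]$ and $\int_0^TD_\eps\de t$. Hence $\|J_\eps(\cdot,t)\|_{L^1}\le CD_\eps(t)^{1/2}$.

\step{Step 1 (Compactness).} For $\phi\in C^1(\Ob)$, the functions $t\mapsto\int\phi\de\mu_t^\eps$ have uniformly bounded variation. By Helly's theorem and a diagonal argument, $\mu_t^\eps\wk\mu_t$ for every $t$ along a subsequence. We write $\boldsymbol\mu:=\mu_t\de t$.

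The functions $\chi_\eps$ of \eqref{eq:chi} are bounded in $BV(\Omega)$ uniformly in time, and
\begin{equation}\label{eq:dtchi}
|\partial_t\chi_\eps|\le Ce_\eps^{1/2}\,\eps^{1/2}|\partial_tu_\eps| .
\end{equation}
They are thus bounded in $C^{1/2}([0,T];L^1(\Omega))\cap BV(\Omega\times(0,T))$. By the Arzel\`a--Ascoli theorem and \eqref{eq:chi}, $\chi_\eps\to\chi_A$ and $u_\eps\to u_A$ in $C([0,T];L^1(\Omega))$ along a subsequence, and $\chi_A$ has the required regularity. We may also assume that $J_\eps\wk J$ and $\eps|\partial_tu_\eps|^2\wk\mathcal D$ as measures on $\Ob\times[0,T]$.

\step{Step 2 (Time slices).} By Fatou's lemma, $D:=\liminf_\eps D_\eps$ is integrable. For a.e.\ $t$, Theorem \ref{thm:static} applies to $u_\eps(\cdot,t)$ along every subsequence on which $D_\eps(t)$ is bounded, and such subsequences exist. Thus $(\mu_t,A(t))$ is an integral interface.

Fix a tangential $\Psi$ and put
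\[
\Lambda_\eps(t):=\|q_\eps(\cdot,t)\|_{L^1}+\Big|\iO J_\eps(\cdot,t)\cdot\Psi\de x+\delta_\sigma\mu_t(\Psi)\Big| .
\]
Along the subsequences just described, $\|f_\eps(\cdot,t)\|_{L^1}\to0$. We may therefore replace $\gamma\nabla v_\eps$ by $\nabla u_\eps$ in \eqref{eq:firstvar}, and $\Lambda_\eps(t)\to0$. Choosing measurably in $t$ a subsequence that realizes $D(t)$, we see that $\delta_\sigma\mu_t(\Psi)$ is measurable in $t$ and bounded by $CD(t)^{1/2}$. So $\Lambda_\eps$ is bounded in $L^2(0,T)$.

For each $L$, we have $\Lambda_\eps\chi_{\{D_\eps\le L\}}\to0$ a.e., and hence in $L^1(0,T)$. On the other hand, $\int_{\{D_\eps>L\}}\Lambda_\eps\de t\le CL^{-1/2}$. Therefore
\begin{equation}\label{eq:Lambda}
\Lambda_\eps\to0\quad\text{in }L^1(0,T).
\end{equation}
In particular $q_\eps\to0$ in $L^1(\Omega\times(0,T))$, and $\eps|\nabla u_\eps|^2\wk\boldsymbol\mu$.

\step{Step 3 (Motion law and Brakke's inequality).} For a continuous field $X$ we have
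\[
2J_\eps\cdot X-\eps|\nabla u_\eps|^2|X|^2\le\eps|\partial_tu_\eps|^2 .
\]
The $L^1(\Omega)$-norms of $J_\eps$ and of $\eps|\nabla u_\eps|^2$ are bounded in $L^2(0,T)$, so both weak convergences hold on every time interval. Multiply the inequality by a continuous $\phi\ge0$, integrate, pass to the limit and take the supremum over $X$. This shows that $J=\vec V\boldsymbol\mu$ with $\vec V\in L^2(\boldsymbol\mu)$, and that
\[
\int_{t_1}^{t_2}\!\!\int\phi|\vec V|^2\de\mu_t\de t\le\liminf_{\eps\to0}\int_{t_1}^{t_2}\!\!\iO\phi\,\eps|\partial_tu_\eps|^2\de x\de t .
\]
Now \eqref{eq:brakke} follows from \eqref{eq:local}. The motion law \eqref{eq:motion} follows from \eqref{eq:Lambda}, applied to a countable dense set of tangential fields. Passing to the limit in \eqref{eq:local} also gives
\begin{equation}\label{eq:cont}
\int(\partial_t\phi+\vec V\cdot\nabla\phi)\de\boldsymbol\mu=\int\phi\de\mathcal D\qquad\text{for }\phi\in C_c^1(\Ob\times(0,T)).
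\end{equation}

Take $\phi=\zeta\,\eta\,g(\dist(x,\partial\Omega)/\eta)$ in \eqref{eq:cont}, where $\zeta\in C_c^1(\Ob\times(0,T))$ and $g\in C_c^\infty(\R)$ has $g'(0)=1$. Letting $\eta\to0$, we get $\int_{\partial\Omega\times(0,T)}\zeta\,\vec V\cdot n_\Omega\de\boldsymbol\mu=0$. By Lemma \ref{lem:curv}, $\vec V$ is parallel to $n_\Omega$ on $\partial\Omega$. Hence $\vec V=0$ there, $\boldsymbol\mu$-a.e.

\step{Step 4 (Transport of the phase).} We follow the idea of Mugnai and R\"oger \cite{MR} that $(\vec V,1)$ is tangent to the space-time interface. Let $\lambda$ be the total variation of the space-time gradient of $\chi_A$ in $\Omega\times(0,T)$. By \eqref{eq:chi} and \eqref{eq:dtchi}, $|\nabla\chi_A|\le C\boldsymbol\mu$ and $|\langle\partial_t\chi_A,\zeta\rangle|\le C\|\zeta\|_{L^2(\boldsymbol\mu)}$. Thus $\lambda\ll\boldsymbol\mu$. In the Lebesgue decomposition $\boldsymbol\mu=h\lambda+\boldsymbol\mu^s$ we therefore have $h>0$ $\lambda$-a.e.

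At $\lambda$-a.e.\ point $X_0\in\R^{N+1}$, De Giorgi's structure theorem and differentiation of measures give the following. The blow-ups of $\lambda$ converge to $\mathcal H^N\llcorner P$, where $P$ is the hyperplane orthogonal to the space-time normal of $A$. The point $X_0$ is a Lebesgue point of $h$ and of $h\vec V$ with respect to $\lambda$. Finally,
\[
\int_{B_r(X_0)}(1+|\vec V|)\de\boldsymbol\mu^s=o(r^N),\qquad\mathcal D(B_r(X_0))=O(r^N).
\]
Use $\phi=r^{1-N}\zeta((\cdot-X_0)/r)$ in \eqref{eq:cont} and let $r\to0$. We obtain
\[
h(X_0)\int_P(\vec V(X_0),1)\cdot\nabla_{x,t}\zeta\de\mathcal H^N=0\qquad\text{for all }\zeta\in C_c^1(\R^{N+1}),
\]
so $(\vec V(X_0),1)\in P$. This means that $\partial_t\chi_A+\vec V\cdot\nabla\chi_A=0$ as measures, which is \eqref{eq:transport} for compactly supported test functions. No spatial derivative of the test function occurs, and $\chi_A$ is continuous in time. Cut-offs in $x$ and $t$ therefore give the general case.

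\step{Step 5 (Conclusion).} Equation \eqref{eq:pointwise} follows from \eqref{eq:motion} and Lemma \ref{lem:curv}. For \eqref{eq:diss}, take $\phi=1$ in \eqref{eq:brakke}, and use $\mu_0(\Ob)=E[u_{A(0)}]$ together with $\sigma|\nabla\chi_{A(t)}|\le\mu_t$ for a.e.\ $t$.
\end{proof}

\section{Weak-strong uniqueness for weighted Brakke flows}\label{sec:ws}

In this section we assume in addition that $\partial\Omega$ is of class $C^3$ and, as in \cite[Section 5]{GMS}, that $\sigma\in C^{1,1}$.

\begin{definition}[Classical solution]
Let $\vartheta\in C^3(\Ob\times[0,T])$ satisfy $\nabla\vartheta\ne0$ on $\Gamma:=\{\vartheta=0\}$. Near $\Gamma$, put $n:=\nabla\vartheta/|\nabla\vartheta|$ and $\mathcal V:=-\partial_t\vartheta/|\nabla\vartheta|$. The sets $\mathcal A(t):=\{x\in\Omega:\vartheta(x,t)>0\}$ form a classical solution of \eqref{eq:wMCF} if $\sigma\mathcal V=-\dv(\sigma n)$ on $\Gamma$ and $n\cdot n_\Omega=0$ on $\Gamma\cap(\partial\Omega\times[0,T])$.
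\end{definition}

\begin{theorem}[Weak-strong uniqueness]\label{thm:ws}
Let $\mathcal A(t)$ be a classical solution on $[0,T]$. Let $(\mu_t,A(t))$ be a weighted Brakke flow with $A(0)=\mathcal A(0)$ and $\mu_0(\Ob)=E[u_{\mathcal A(0)}]$. Then $A(t)=\mathcal A(t)$ up to null sets for every $t$, and $\mu_t=\sigma|\nabla\chi_{\mathcal A(t)}|$ for a.e.\ $t$.

In particular, suppose that the solutions in Theorem \ref{thm:flow} satisfy $u_\eps(\cdot,0)\to u_{\mathcal A(0)}$ in $L^1(\Omega)$ and $E_\eps[u_\eps(\cdot,0)]\to E[u_{\mathcal A(0)}]$. Then the whole sequence converges to $u_{\mathcal A}$ in $C([0,T];L^1(\Omega))$, and \eqref{eq:EC} holds.
\end{theorem}

\subsection{A calibration tangent to the boundary}

\begin{lemma}\label{lem:calib}
There are $\xi\in C^2(\Ob\times[0,T];\R^N)$ and $\beta\in C^2(\Ob\times[0,T])$ with $\xi=n$ and $\beta=\mathcal V$ on $\Gamma$, with $\xi\cdot n_\Omega=0$ on $\partial\Omega$, and with $|\xi|\le1-c\vartheta^2$. Setting $B:=\beta\xi$ and $\kappa:=-\sigma^{-1}\dv(\sigma\xi)$, they satisfy
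\begin{gather}
\big|(\partial_t+B\cdot\nabla)|\xi|^2\big|\le C\vartheta^2,\label{eq:c1}\\
|\kappa-\beta|+\big|\nabla|\xi|^2\big|+\big|\partial_t\xi+(B\cdot\nabla)\xi+\nabla\beta-(\xi\cdot\nabla\beta)\xi\big|\le C|\vartheta| .\label{eq:c2}
\end{gather}
\end{lemma}
\begin{proof}
Let $d_\Omega:=\dist(\cdot,\partial\Omega)$. Near a point of $\Gamma$ on the lateral boundary, the functions $\vartheta,d_\Omega,t$ are part of a $C^3$ coordinate system. Let $h$ be the function that equals $n\cdot\nabla d_\Omega$ on $\Gamma$ and does not depend on the coordinate $\vartheta$. By the angle condition, $h=0$ on $\{d_\Omega=0\}$. The $C^2$ field $n+(h-n\cdot\nabla d_\Omega)\nabla d_\Omega$ is therefore tangential and equals $n$ on $\Gamma$. Near the other points of $\Gamma$ we use $n$ itself. A partition of unity and a normalization give a tangential $C^2$ unit field $m$ near $\Gamma$ with $m=n$ on $\Gamma$. Set $\xi:=(1-\vartheta^2/r_0^2)_+^3\,m$ with $r_0$ small, and let $\beta$ be any $C^2$ function equal to $\mathcal V$ near $\Gamma$.

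The same coordinates show that a Lipschitz function vanishing on $\Gamma$ is $O(|\vartheta|)$. This applies to $(\partial_t+B\cdot\nabla)\vartheta$. Since $|\xi|^2$ is a Lipschitz function of $\vartheta^2$, we obtain \eqref{eq:c1} and the bound on $\nabla|\xi|^2$. On $\Gamma$, both $\dv\xi$ and $\dv n$ equal the surface divergence of $n$, so $\kappa=\beta$ there. Also, on $\Gamma$, $(\partial_t+B\cdot\nabla)\xi$ is the normal time derivative of $n$, which is minus the surface gradient of $\mathcal V$. The remaining terms in \eqref{eq:c2} thus vanish on $\Gamma$, and they are Lipschitz.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ws} (Weak-strong uniqueness)}

\begin{proof}
\step{Step 1 (Relative energy and coercivity).} Define
\[
E_{\rm rel}(t):=\mu_t(\Ob)+\int_{A(t)}\dv(\sigma\xi)\de x .
\]
Then $E_{\rm rel}(0)=0$. For a.e.\ $t$, orient the normal $\nu$ of $\mu_t$ so that $\nu=n_{A(t)}$ on $\partial^*A(t)$. Let $\rho:=1/\theta$ on $\partial^*A(t)$ and $\rho:=0$ elsewhere, so that $\sigma\nabla\chi_{A(t)}=\rho\nu\mu_t$. Since $\xi$ is tangential,
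\[
E_{\rm rel}(t)=\int\mathfrak e\de\mu_t,\qquad\mathfrak e:=1-\rho\,\xi\cdot\nu\in[0,2].
\]
Put $w:=\nu-\xi$. We have $\mathfrak e\ge\max\{1-\rho,1-|\xi|\}$ and $0\le1-\xi\cdot\nu\le\mathfrak e+(1-\rho)$. Therefore
\begin{equation}\label{eq:coer}
(1-\rho)+(1-\xi\cdot\nu)+\vartheta^2+|w|^2+|\xi\cdot w|\le C\mathfrak e .
\end{equation}

\step{Step 2 (Stability).} By Lemma \ref{lem:curv} we may write $\vec V=V\nu$ $\mu_t$-a.e. We add three relations: \eqref{eq:brakke} with $\phi=1$, \eqref{eq:transport} with $\zeta=\dv(\sigma\xi)=-\sigma\kappa$, and the time integral of \eqref{eq:motion} with $\Psi=B$. This $\zeta$ is admissible by approximation, because $\zeta$ and $\partial_t\zeta$ are continuous. Using $\dv B+\nabla\log\sigma\cdot B=\xi\cdot\nabla\beta-\beta\kappa$, we find
\[
E_{\rm rel}(T')\le\int_0^{T'}\!\!\int(I_1+I_2)\de\mu_t\de t,
\]
where
\begin{align*}
I_1&:=-V^2+\rho\kappa V+\beta V\,\xi\cdot\nu-\beta\kappa,\\
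I_2&:=-\rho\,\partial_t\xi\cdot\nu+\xi\cdot\nabla\beta-(\xi\cdot\nu)(\nu\cdot\nabla\beta)-\beta\,\nu\cdot(\nu\cdot\nabla)\xi .
\end{align*}
By \eqref{eq:coer}, \eqref{eq:c2} and Young's inequality,
\[
I_1\le-(V-\beta)(V-\kappa)+C\mathfrak e|V|\le-\tfrac12(V-\beta)^2+C\mathfrak e .
\]
Inserting $\nu=\xi+w$ into $I_2$ and using \eqref{eq:coer}, we get
\[
I_2\le-\tfrac12(\partial_t+B\cdot\nabla)|\xi|^2-w\cdot\Big(\partial_t\xi+(B\cdot\nabla)\xi+\nabla\beta+\tfrac\beta2\nabla|\xi|^2\Big)+C\mathfrak e .
\]
By \eqref{eq:c1} and \eqref{eq:c2}, this is at most $C(\vartheta^2+|w||\vartheta|+|\xi\cdot w|+\mathfrak e)\le C\mathfrak e$. Altogether,
\[
E_{\rm rel}(T')+\frac12\int_0^{T'}\!\!\int(V-\beta)^2\de\mu_t\de t\le C\int_0^{T'}E_{\rm rel}(t)\de t .
\]

\step{Step 3 (Conclusion).} Gronwall's inequality gives $\mathfrak e=0$ and $V=\beta$ a.e.\ with respect to $\mu_t\de t$. Hence $\rho=1$ and $\nu=\xi$. That is, $\mu_t=\sigma|\nabla\chi_{A(t)}|$ and $\vec V=B$ for a.e.\ $t$. By \eqref{eq:transport}, $\partial_t\chi_A+B\cdot\nabla\chi_A=0$. The field $B$ is $C^2$ and tangential, so $A(t)$ is the image of $A(0)$ under its flow. Since $|(\partial_t+B\cdot\nabla)\vartheta|\le C|\vartheta|$, this flow preserves the sign of $\vartheta$ and maps $\mathcal A(0)$ onto $\mathcal A(t)$. This proves the first assertion.

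For the second, apply the first to every subsequential limit given by Theorem \ref{thm:flow}. Then \eqref{eq:EC} follows by dominated convergence.
\end{proof}

\appendix
\section{Construction of the convex test functions}\label{sec:convex}

We minimize a dual functional of optimal transport type, related to the weak transport problem studied by Gozlan and Juillet \cite{GJ}. Its Euler--Lagrange equation is derived as in Gangbo's proof of the polar factorization theorem \cite{Gan}.

\begin{proof}[Proof of Theorem \ref{thm:convex}]
If $|K|=0$, take $\phi=0$. Otherwise, let $\mathbb B$ be the closed ball centered at the origin with $|\mathbb B|=|K|$, and let $r$ be its radius. For a Lipschitz function $\psi:\R^m\to\R$, define
\[
\mathcal Q\psi(x):=\min_y\{\psi(y)+\tfrac12|x-y|^2\},\qquad\psi^*(z):=\sup_y\{z\cdot y-\psi(y)\},
\]
and
\[
\mathcal J(\psi):=\int_K\mathcal Q\psi\de x+\int_{\mathbb B}\psi^*\de z\in(-\infty,\infty].
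\]

\step{Step 1 (A minimizer).} Adding a constant to $\psi$ does not change $\mathcal J$, and $\mathcal J(r|\cdot|)<\infty$. If $\mathcal J(\psi)<\infty$, then $\tilde\psi(y):=\sup_{z\in\mathbb B}\{z\cdot y-\psi^*(z)\}$ is convex and $r$-Lipschitz. It satisfies $\tilde\psi\le\psi$, and $\tilde\psi^*\le\psi^*$ on $\mathbb B$. Hence $\mathcal J(\tilde\psi)\le\mathcal J(\psi)$.

There is thus a minimizing sequence of convex $r$-Lipschitz functions $\psi_j$ with $\psi_j(0)=0$, and we may assume that $\psi_j\to\psi$ locally uniformly. Then $\mathcal Q\psi_j\to\mathcal Q\psi$ locally uniformly, $\psi_j^*\ge0$, and $\psi^*\le\liminf_j\psi_j^*$. By Fatou's lemma, $\psi$ minimizes $\mathcal J$ among all Lipschitz functions.

Let $\phi:=\mathcal Q\psi$. As the Moreau envelope of a convex function, $\phi$ is $C^{1,1}$ with $0\le\nabla^2\phi\le\Id$. The minimum defining $\phi(x)$ is attained only at $Y(x):=x-\nabla\phi(x)$, and $\nabla\phi(x)\in\partial\psi(Y(x))$. In particular $|\nabla\phi|\le r=C_m|K|^{1/m}$.

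\step{Step 2 (The Euler--Lagrange equation).} The convex function $\psi^*$ is integrable on $\mathbb B$. It is therefore finite in the interior of $\mathbb B$ and differentiable a.e.\ there. At such a point $z$, the function $y\mapsto z\cdot y-\psi(y)$ tends to $-\infty$ at infinity and has the unique maximizer $\nabla\psi^*(z)$. For $\eta\in C_c^1(\R^m)$, uniqueness of the optimizers gives
\[
\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}\mathcal Q(\psi+t\eta)(x)=\eta(Y(x)),\qquad\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}(\psi+t\eta)^*(z)=-\eta(\nabla\psi^*(z)).
\]
The difference quotients are bounded by $\|\eta\|_\infty$. By minimality,
\begin{equation}\label{eq:push}
\int_K\eta(Y(x))\de x=\int_{\mathbb B}\eta(\nabla\psi^*(z))\de z .
\end{equation}
This is an equality of two finite measures, so it holds for all bounded Borel $\eta$.

\step{Step 3 (The eigenvalue).} Let $\mathcal N$ be the Borel null set where $\psi$ is not differentiable. By the area formula for the Lipschitz map $Y$, we have $\det(\Id-\nabla^2\phi)=0$ a.e.\ on $Y^{-1}(\mathcal N)$. So $1$ is an eigenvalue of $\nabla^2\phi$ a.e.\ on that set.

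Now let $F\subset K\setminus Y^{-1}(\mathcal N)$ be compact. If $\nabla\psi^*(z)=Y(x)$ for some $x\in F$, then $z\in\partial\psi(Y(x))=\{\nabla\phi(x)\}$. Taking $\eta=\chi_{Y(F)}$ in \eqref{eq:push} therefore gives
\[
|F|\le|\nabla\phi(F)|\le\int_F\det\nabla^2\phi\de x .
\]
Since $0\le\nabla^2\phi\le\Id$, this forces $\nabla^2\phi=\Id$ a.e.\ on $F$, and hence a.e.\ on $K\setminus Y^{-1}(\mathcal N)$.
\end{proof}

\end{document}
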